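\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\comp}{\mathrm{Cr}}

\begin{document}

\title{Competitive Search for an Axis-Parallel Shoreline}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A searcher in the plane must reach a line that is known to be horizontal or vertical, but whose position is otherwise unknown. This problem goes back to Baeza-Yates, Culberson and Rawlins. The best known strategy, due to Langetepe, has competitive ratio $12.5385\ldots$, and has been proved optimal only among {\em cyclic and monotone} strategies. We show that it is optimal among all deterministic strategies. More generally, we show that the optimal competitive ratio of searching for an axis-parallel hyperplane in $\mathbb{R}^d$ is
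\[
\min_{g>1}\ (2g^d-1)\sqrt{\frac{(g^d+1)(g+1)}{(g^d-1)(g-1)}},
\]
and that every optimal strategy is, in an asymptotic sense, cyclic and geometric. Last, we obtain tight bounds when speed is measured in an $\ell_p$ norm with $p\geq 2$, and when each axis is replaced by an $m$-ray star.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

How to find an object whose location is unknown is a long-standing question in Operations Research and in Computer Science. In the usual formulation, a {\em searcher} moves at unit speed in a known {\em environment}, and gets no information about an immobile {\em target} until it reaches it. The book~\cite{AG} surveys many problems of this kind.

One of the best known is {\em shoreline search}. Here, a ship is lost in the fog, and the target is a straight coast of unknown distance and direction. In $\mathbb{R}^d$, the target is a hyperplane, drawn from a known family. A {\em strategy} is a path $\gamma:[0,\infty)\to\mathbb{R}^d$ that starts at the origin $O$ and has speed at most 1, that is, it is 1-Lipschitz.

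Strategies are compared by means of {\em competitive analysis}. For a target $H$, let $D(H)$ be its distance from $O$, and let $T(\gamma,H)$ be the first time at which $\gamma$ meets it. The {\em competitive ratio} of $\gamma$ is
\begin{equation}
\comp(\gamma)=\sup_{H:\,D(H)\geq 1}\frac{T(\gamma,H)}{D(H)}.
\label{eq:ratio}
\end{equation}

For $d=1$ this is the linear search problem, whose optimal ratio is 9~\cite{BN}. Gal~\cite{Gal} solved its generalization to $m$ rays, and developed a theory which shows that geometric strategies are often optimal. Lower bounds in the plane have been harder to obtain. Langetepe~\cite{L10} proved that a logarithmic spiral is optimal in searching for a point. Baeza-Yates, Culberson and Rawlins~\cite{BCR} conjectured the same for a shoreline of arbitrary slope, with ratio $13.81\ldots$. Temerev recently gave a lower bound of $12.59\ldots$ for this problem~\cite{T1}, and then a computer-assisted proof of the conjecture~\cite{T2}. For arbitrary hyperplanes in high dimension, see~\cite{AHKS,BKK}.

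\subsection{Searching for an axis-parallel shoreline}

This work concerns the variant in which the target is known to be parallel to the axes. We consider three settings, in increasing order of generality.

\medskip
\noindent
{\bf The target is a horizontal or vertical line.} \ This problem was also posed in~\cite{BCR}, together with a spiral strategy of ratio about $13.02$. Je\.z and {\L}opusza\'nski~\cite{JL}, who call it the two-dimensional cow search problem, improved the ratio to about $12.5406$. Langetepe~\cite{L12} improved it to $12.5385\ldots$, and proved a matching lower bound for the class of cyclic and monotone strategies. Whether some strategy outside this class does better was left open. The results of~\cite{T1,T2} do not answer this question, since their adversary may use lines of any slope. Indeed, it is noted in~\cite{T1} that its argument, applied to the axis-parallel problem, gives a value below Langetepe's constant.

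\medskip
\noindent
{\bf The target is an axis-parallel hyperplane.} \ Here, the target is a set of the form $\{x\in\mathbb{R}^d: x_i=\sigma D\}$, where the axis $i$, the sign $\sigma$ and the distance $D$ are all unknown. Doubling along a diagonal has ratio $9\sqrt d$. We know of no earlier tight bound for any $d\geq 2$.

\medskip
\noindent
{\bf The target is a point in one of $d$ stars.} \ In the previous setting, each coordinate performs a linear search, and the $d$ searches share a budget on their speeds. More generally, each search may take place in an $m$-ray star, and the budget may be an $\ell_p$ norm.

\subsection{Contribution}

Our main result is the optimal competitive ratio for axis-parallel hyperplanes in every dimension (Theorems~\ref{thm:upper} and~\ref{thm:lower}). It is equal to
\begin{equation}
C_d=\min_{g>1}\Phi_d(g),\qquad\text{where}\quad
\Phi_d(g)=(2g^d-1)\sqrt{\frac{(g^d+1)(g+1)}{(g^d-1)(g-1)}}.
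\label{eq:Cd}
\end{equation}
The lower bound holds for every deterministic strategy. For $d=2$ it matches the upper bound of~\cite{L12}, and thus settles the planar problem. For $d\geq 3$ both bounds are, to our knowledge, new. We also show that the cyclic structure, which had to be assumed in~\cite{L12}, is asymptotically forced by optimality (Theorem~\ref{thm:structure}). Last, we give tight bounds for $d$ stars with $m$ rays each, for all $p\geq m/(m-1)$ (Theorems~\ref{thm:star.upper} and~\ref{thm:star.lower}).

Our starting point is an idea that Angelopoulos~\cite{A} used for linear search with untrusted advice. He views one searcher as several parallel searchers, labels all their search lengths so that they form one global sequence, and relates the growth rate of this sequence to that of each searcher. In our problem, the parallel searchers are the $d$ coordinates. The difficulty is that they may interleave in any order, whereas in~\cite{A} the order is first made periodic. We overcome it by using the global sequence to construct multipliers for the speed constraint whose {\em norm does not depend on the labeling}.

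The other ingredients have precedents. Sorting the search lengths is standard in ray search~\cite{Gal,KMSY}, and Temerev~\cite{T1} applied it to the projections of a planar path. Lower bounds from dual multipliers appear in~\cite{DFG}. Our last step takes a geometric mean over many constraints, and is similar in spirit to the potential argument of Kupavskii and Welzl~\cite{KW}.

\section{Preliminaries}
\label{sec:preliminaries}

We begin with some facts about a single search in the $m$-ray star, for $m\geq 2$. The line is the case $m=2$. Consider a path of speed at most 1 that starts at $O$, and let $X(t)$ be the length it has traversed by time $t$. We call the path {\em $C$-competitive} if, for every $D\geq 1$, it has reached distance $D$ on every ray by time $CD$.

An {\em excursion} is a maximal time interval during which the path is away from $O$. It takes place on one ray, and its {\em depth} is the largest distance from $O$ that it attains. Every excursion of a $C$-competitive path ends, since the other rays must be visited at arbitrarily late times. An excursion is {\em productive} if its depth is at least 1 and exceeds the depth of every earlier excursion on the same ray. The following lemma is a form of the standard sorting argument.

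\begin{lemma}
The depths of the productive excursions of a $C$-competitive path can be arranged in an unbounded sequence $1\leq a_1\leq a_2\leq\cdots$. Let $S_k=a_1+\cdots+a_k$. If $D\geq 1$, and at least $k\geq 0$ terms of the sequence are at most $D$, then
\begin{equation}
X(CD)\geq D+2S_{k+m-1}.
\label{eq:deadline}
\end{equation}
Moreover, for all $k\geq 1$,
\begin{equation}
S_k\leq Ca_k,\qquad a_{k+1}\leq Ca_k,\qquad \sum_{l\geq k}\frac1{a_l}\leq\frac{C^2}{a_k}.
\label{eq:growth}
\end{equation}
\label{lemma:sorted}
\end{lemma}

\begin{proof}
Fix $D'>D\geq 1$, and let $\tau\leq CD'$ be the first time by which distance $D'$ has been reached on every ray. A productive excursion of depth at most $D$ precedes the first visit to distance $D'$ on its ray, so it has ended by time $\tau$. Since it lasts at least two time units, there are finitely many such excursions. There are also productive excursions of arbitrarily large depth, hence the depths can be sorted as stated.

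At time $\tau$ the path is at distance $D'$ from $O$ on some ray. It has completed at least $k$ productive excursions of depth at most $D$. On each of the other $m-1$ rays, it has also completed a productive excursion of depth at least $D'$. These $k+m-1$ excursions have total depth at least $S_{k+m-1}$. Thus $X(CD')\geq D'+2S_{k+m-1}$, and letting $D'\to D$ gives~\eqref{eq:deadline}.

Taking $D=a_k$ and using $X(t)\leq t$, we obtain $S_{k+1}\leq Ca_k$. This gives $C>1$ and the first two bounds in~\eqref{eq:growth}. It follows that $S_{l-1}=S_l-a_l\leq(1-1/C)S_l$. Hence, for $l\geq k$, we have $1/a_l\leq C/S_l\leq C(1-1/C)^{l-k}/a_k$. Summing over $l$ gives the third bound.
\end{proof}

Now let $\gamma$ be a strategy in $\mathbb{R}^d$ with $\comp(\gamma)\leq C$ against axis-parallel hyperplanes. Each coordinate $\gamma_i$ is a $C$-competitive path on the line. Define
\[
X_i(t)=\int_0^t|\gamma_i'(\tau)|\,d\tau,\qquad Z(t)=(X_1(t),\ldots,X_d(t)).
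\]
Since $\|Z'\|_2=\|\gamma'\|_2$ almost everywhere, $Z$ also has speed at most 1.

Lemma~\ref{lemma:sorted} gives one sequence for each coordinate. We merge these into the {\em global sequence} $y_1\leq y_2\leq\cdots$, breaking ties so that the order within each coordinate is preserved. The {\em label} $c(j)$ is the coordinate from which $y_j$ comes. We denote by $j^+$ the next index with the same label as $j$, and by $j^-$ the previous one, if it exists.

For comparison, we recall what the classical approach gives. We will not need it in our main proofs.

\begin{theorem}[\cite{Gal}]
For every sequence $(y_j)_{j\geq 1}$ of positive numbers and every integer $r\geq 1$,
\[
\sup_j\frac{y_1+\cdots+y_{j+r}}{y_j}\geq\frac{(r+1)^{r+1}}{r^r}.
\]
\label{thm:gal}
\end{theorem}

Adding~\eqref{eq:deadline} over all coordinates, with $D=y_j$, we obtain
\begin{equation}
\|Z(Cy_j)\|_1\geq dy_j+2(y_1+\cdots+y_{j+d}).
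\label{eq:unweighted}
\end{equation}
Since $\|Z(t)\|_1\leq\sqrt d\,t$, for $d=2$ Theorem~\ref{thm:gal} yields only $C\geq 15.5/\sqrt2\approx 10.96$. To obtain a tight bound, we will give the coordinates weights that change over time.

\section{Shoreline search with Euclidean speed}
\label{sec:euclidean}

In this section we show that the optimal ratio in $\mathbb{R}^d$ is $C_d$. The minimum in~\eqref{eq:Cd} is attained, because $\Phi_d(g)\to\infty$ as $g\to 1$ and as $g\to\infty$.

We start with the upper bound. The coordinates perform staggered geometric searches, and each of them speeds up as its next deadline approaches.

\begin{theorem}
For every $d\geq 1$ and $g>1$, there is a strategy for searching for an axis-parallel hyperplane in $\mathbb{R}^d$ that has competitive ratio at most $\Phi_d(g)$.
\label{thm:upper}
\end{theorem}

\begin{proof}
Let $b=g^d$, $C=\Phi_d(g)$ and $N=(\sum_{l=0}^{d-1}g^{-2l})^{1/2}$. Since $N^2=(1-b^{-2})/(1-g^{-2})$, we have
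\begin{equation}
C(1-1/g)N=\frac{(2b-1)(b+1)}{b}=2b+1-\frac1b.
\label{eq:identity}
\end{equation}
We index the coordinates modulo $d$. Coordinate $i$ makes an excursion of depth $g^j$ for every integer $j\equiv i\pmod d$, in increasing order of $j$ and on alternating sides of $O$. This is well defined, since $\sum_{j\leq 0}g^j$ is finite. During the time interval $(Cg^{j-1},Cg^j]$, coordinate $j+l$ moves at speed $g^{-l}/N$, for $l=0,\ldots,d-1$. The resulting path has unit speed.

Let $j\equiv i\pmod d$. By~\eqref{eq:identity},
\[
X_i(Cg^j)-X_i(Cg^{j-d})=\sum_{l=0}^{d-1}Cg^{j-l}\Big(1-\frac1g\Big)\frac{g^{-l}}{N}=g^j\Big(2b+1-\frac1b\Big).
\]
Summing over $j,j-d,j-2d,\ldots$ gives $X_i(Cg^j)=g^j+2g^jb^2/(b-1)$.

Consider a target orthogonal to axis $i$, at distance $D$. Let $g^j$ be the largest depth smaller than $D$ among the excursions of coordinate $i$ on the target's side. The target is found during the excursion of depth $g^{j+2d}$, at the moment when $X_i$ equals
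\[
2\sum_{l\leq 1}g^jb^l+D=\frac{2g^jb^2}{b-1}+D=X_i(Cg^j)+(D-g^j).
\]
Every coordinate always has speed at least $1/(g^{d-1}N)$. This is at least $1/C$, because $g^{d-1}<2b-1$ and $N^2<(g+1)/(g-1)$. Hence the target is found by time $Cg^j+C(D-g^j)=CD$.
\end{proof}

This strategy makes infinitely many small turns near $O$. They can be removed: no target is found before time 1, so the initial part of the path may be replaced by a straight segment.

We now turn to the lower bound. It involves the functions
\begin{equation}
A(u)=\frac{\sqrt{1-e^{-2u}}}{1-e^{-u}},\qquad
B(x,z)=\frac{2e^x+1-e^{-z}}{\sqrt{1-e^{-2z}}},\qquad u,x,z>0.
\label{eq:AB}
\end{equation}
If $g=e^{v/d}$ and $b=e^v$, then $A(v/d)=\sqrt{(g+1)/(g-1)}$ and $B(v,v)=(2b-1)\sqrt{(b+1)/(b-1)}$. Thus,
\begin{equation}
A(v/d)\,B(v,v)=\Phi_d(e^{v/d}).
\label{eq:factor}
\end{equation}
The next lemma takes the place of Gal's theorem. It will allow us to replace varying growth rates by their averages.

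\begin{lemma}
The function $\ln A$ is strictly decreasing and strictly convex. Moreover, for every $v>0$ there are $\theta,\beta\in\mathbb{R}$ such that
\[
\ln B(x,z)\geq\ln B(v,v)+\theta(x-v)+\beta(z-v)\qquad\text{for all } x,z>0,
\]
and the inequality is strict if $z\neq v$.
\label{lemma:tangent}
\end{lemma}

\begin{proof}
The first claim follows from $(\ln A)'(u)=-1/(2\sinh u)$. For the second, let $b=e^v$ and $\theta=2b/(2b+1-1/b)\in(0,1)$. By the concavity of the logarithm,
\[
\ln(2e^x+1-e^{-z})\geq\theta\ln\frac{2e^x}{\theta}+(1-\theta)\ln\frac{1-e^{-z}}{1-\theta},
\]
with equality at $x=z=v$. Therefore,
\[
\ln B(x,z)-\ln B(v,v)\geq\theta(x-v)+\psi(z)-\psi(v),
\]
where $\psi(z)=(1-\theta)\ln(1-e^{-z})-\frac12\ln(1-e^{-2z})$. We set $\beta=\psi'(v)$. It remains to show that $\psi$ lies strictly above its tangent at $v$, for all $z\neq v$. We have
\begin{equation}
-\psi'(z)=\frac1{e^z-1}\left[\frac1{e^z+1}-(1-\theta)\right].
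\label{eq:psi}
\end{equation}
The bracket is strictly decreasing in $z$, and is negative for large $z$. It is positive at $z=v$, since
\[
1-\theta=\frac{b-1}{(2b-1)(b+1)}<\frac1{b+1}.
\]
Hence it vanishes at a unique $z_0>v$. On $(0,z_0]$, both factors in~\eqref{eq:psi} are nonnegative and strictly decreasing. Thus $\psi$ is strictly convex on this interval, and the claim holds there. Beyond $z_0$, the function $\psi$ increases, whereas the tangent decreases because $\beta<0$. So the claim holds there as well.
\end{proof}

\begin{theorem}
For every $d\geq 1$, every strategy for searching for an axis-parallel hyperplane in $\mathbb{R}^d$ has competitive ratio at least $C_d$.
\label{thm:lower}
\end{theorem}

\begin{proof}
Let $\gamma$ have finite competitive ratio $C$, and let $(y_j)$ be its global sequence. Throughout the proof, $O(1)$ denotes a quantity that is bounded independently of the index $n$.

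\medskip
\noindent
{\em The multipliers.} Define numbers $q_j$ and vectors $w_j\in\mathbb{R}^d$ by
\begin{equation}
q_j=\sum_{l\geq j}\frac1{y_l},\qquad
w_{j,i}=\Bigg(\sum_{l\geq j:\ c(l)=i}\big(q_l^2-q_{l+1}^2\big)\Bigg)^{1/2},
\label{eq:weights}
\end{equation}
and write $P_j=w_{j,c(j)}$. Applying~\eqref{eq:growth} to each coordinate gives $q_j\leq dC^2/y_j$, so $q_j$ is finite and tends to 0. Whatever the labeling, the sum of the squares of the entries of $w_j$ telescopes, and thus
\[
\|w_j\|_2=q_j.
\]
The vectors $w_j$ and $w_{j+1}$ differ only in coordinate $c(j)$, which drops from $P_j$ to $P_{j^+}$, and
\begin{equation}
P_j^2-P_{j^+}^2=q_j^2-q_{j+1}^2.
\label{eq:drop}
\end{equation}
Since $q_j^2-q_{j+1}^2\geq(q_j-q_{j+1})^2=1/y_j^2$, and using~\eqref{eq:growth} once more, we have
\begin{equation}
\frac1{y_j}\leq P_j\leq q_j\leq\frac{dC^2}{y_j}\qquad\text{and}\qquad y_{j+1}\leq y_{j^+}\leq Cy_j.
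\label{eq:bounds}
\end{equation}

\medskip
\noindent
{\em Summing the constraints.} Let $t_j=Cy_j$ and $E_j=q_jt_j-\langle w_j,Z(t_j)\rangle$. We have $E_j\geq 0$ by the Cauchy--Schwarz inequality, and $E_j\leq q_jt_j\leq dC^3$. Since $Z$ has speed at most 1, we also have $\langle w_{j+1},Z(t_{j+1})-Z(t_j)\rangle\leq q_{j+1}(t_{j+1}-t_j)$. Hence
\[
E_{j+1}\geq q_{j+1}t_j-\langle w_{j+1},Z(t_j)\rangle=E_j-C+(P_j-P_{j^+})X_{c(j)}(t_j),
\]
where we used that $(q_j-q_{j+1})t_j=C$. Summing over $j\leq n$ gives
\begin{equation}
\sum_{j=1}^n(P_j-P_{j^+})X_{c(j)}(t_j)\leq Cn+dC^3.
\label{eq:sum}
\end{equation}

Fix a coordinate. Let $(a_k)$ be its sequence, and let $\pi_k$ be the value of $P_j$ at the index $j$ that corresponds to $a_k$. Suppose that $K$ of the indices $1,\ldots,n$ carry its label. By~\eqref{eq:deadline}, its contribution to the left side of~\eqref{eq:sum} is at least
\begin{equation}
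\sum_{k=1}^K(\pi_k-\pi_{k+1})(a_k+2S_{k+1})\ \geq\
\sum_{l=2}^Ka_l(2\pi_{l-1}+\pi_l-\pi_{l+1})-2\pi_{K+1}S_K.
\label{eq:parts}
\end{equation}
Indeed, for $2\leq l\leq K$ the coefficient of $a_l$ on the left is $(\pi_l-\pi_{l+1})+2(\pi_{l-1}-\pi_{K+1})$, and the other coefficients are nonnegative. By~\eqref{eq:growth} and~\eqref{eq:bounds}, $\pi_{K+1}S_K\leq C\pi_{K+1}a_{K+1}\leq dC^3$.

Let $J_n$ be the set of indices $j\leq n$ for which $j^-$ exists, so that $|J_n|=n-d$ for large $n$. Adding~\eqref{eq:parts} over the coordinates, we obtain from~\eqref{eq:sum} that
\begin{equation}
\sum_{j\in J_n}F_j\leq Cn+O(1),\qquad\text{where}\quad F_j=y_j\big(2P_{j^-}+P_j-P_{j^+}\big).
\label{eq:F}
\end{equation}

\medskip
\noindent
{\em Global and individual growth rates.} Define $u_j=\ln(q_j/q_{j+1})$ and $v_j=\ln(P_j/P_{j^+})$. The definition of $q_j$ and~\eqref{eq:drop} can be written as
\begin{equation}
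y_jq_j(1-e^{-u_j})=1,\qquad P_j^2(1-e^{-2v_j})=q_j^2(1-e^{-2u_j}).
\label{eq:rates}
\end{equation}
Thus $y_jP_j=A(u_j)/\sqrt{1-e^{-2v_j}}$. Since $P_{j^-}=e^{v_{j^-}}P_j$ and $P_{j^+}=e^{-v_j}P_j$, it follows that
\begin{equation}
F_j=A(u_j)\,B(v_{j^-},v_j).
\label{eq:F.AB}
\end{equation}
From~\eqref{eq:bounds} and~\eqref{eq:rates}, all rates lie in a fixed compact subinterval of $(0,\infty)$, namely
\begin{equation}
\frac1{dC^2}\leq u_j\leq v_j\leq\ln(dC^3).
\label{eq:compact}
\end{equation}
The sums of the rates telescope. Using $w_{n+1,i}\leq q_{n+1}$, we get
\begin{equation}
\sum_{j=1}^nv_j=\sum_{i=1}^d\ln\frac{w_{1,i}}{w_{n+1,i}}\geq d\ln\frac{q_1}{q_{n+1}}-O(1)=d\sum_{j=1}^nu_j-O(1).
\label{eq:telescoping}
\end{equation}

\medskip
\noindent
{\em Averaging.} Choose a subsequence of values of $n$ along which the averages of $u_j$ and of $v_j$ over $J_n$ converge, say to $u$ and $v$. By~\eqref{eq:compact} and~\eqref{eq:telescoping}, we have $0<u\leq v/d$. The average of $v_{j^-}$ also converges to $v$, since $\{j^-:j\in J_n\}$ consists of all but $d$ of the indices $1,\ldots,n$. By~\eqref{eq:F.AB} and Lemma~\ref{lemma:tangent},
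\begin{equation}
\ln F_j\geq\ln\big(A(u)B(v,v)\big)+(\ln A)'(u)\,(u_j-u)+\theta(v_{j^-}-v)+\beta(v_j-v).
\label{eq:tangent}
\end{equation}
We average this inequality over $J_n$. Along the subsequence, the averages of the last three terms tend to 0. By~\eqref{eq:F} and the concavity of the logarithm, the average of the left side is at most $\ln C+o(1)$. Since $A$ is decreasing, we conclude from~\eqref{eq:factor} that
\begin{equation}
C\geq A(u)B(v,v)\geq A(v/d)B(v,v)=\Phi_d(e^{v/d})\geq C_d,
\label{eq:final}
\end{equation}
as claimed.
\end{proof}

Each part of the definition~\eqref{eq:weights} has its own role. The choice of $q_j$ makes every index contribute exactly $C$ to the right side of~\eqref{eq:sum}, so that all averages are unweighted. The choice of $w_j$ charges the whole decrease of $q_j^2$ to the one coordinate whose deadline is $t_j$. As a result, the labeling enters only through the rates $v_j$, and~\eqref{eq:telescoping} controls their sum for every interleaving.

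The lower bound also holds if an additive constant is allowed in~\eqref{eq:ratio}. If $T(\gamma,H)\leq C\cdot D(H)+\alpha$ for all targets, then for $L\geq 1$ the strategy $t\mapsto\gamma(Lt)/L$ has ratio at most $C+\alpha/L$, and so $C\geq C_d$.

\begin{corollary}
The optimal competitive ratio of searching for a horizontal or vertical line in the plane is
\[
C_2=\min_{g>1}\frac{(2g^2-1)\sqrt{g^2+1}}{g-1}=12.5385\ldots
\]
\end{corollary}

The minimum is attained at the root $g\approx 1.4315$ of $4g^4-6g^3+2g^2-3g+1$. In other dimensions we have $C_1=9$ and $C_3\approx 15.311$. Since $A(v/d)^2=\coth(v/(2d))$ and $1/x\leq\coth x\leq 1/x+x/3$, we also obtain
\[
\lim_{d\to\infty}\frac{C_d}{\sqrt d}=\min_{b>1}\,(2b-1)\sqrt{\frac{2(b+1)}{(b-1)\ln b}}\approx 8.818.
\]

\subsection{Extension to the structure of optimal strategies}

By Lemma~\ref{lemma:tangent}, the function $v\mapsto\ln B(v,v)$ has a supporting line at every point, so it is convex. Hence $\ln\Phi_d(e^{v/d})$ is strictly convex in $v$, and $\Phi_d$ has a unique minimizer, which we denote by $g_d$. We show that in the global sequence of any optimal strategy, the labels almost always recur with period $d$, and the depths almost always grow by a factor close to $g_d$.

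\begin{theorem}
Let $\gamma$ have competitive ratio $C_d$. For every $\epsilon>0$, the set of indices $j$ such that $j^+=j+d$ and $|y_{j+1}/y_j-g_d|<\epsilon$ has density 1.
\label{thm:structure}
\end{theorem}

\begin{proof}
Equality must hold throughout~\eqref{eq:final}, for every subsequence along which the averages converge. Hence the averages of $u_j$ and $v_j$ converge to $u=\ln g_d$ and $v=du$. Furthermore, the average difference between the two sides of~\eqref{eq:tangent} tends to 0. This difference is a continuous, nonnegative function of $(u_j,v_{j^-},v_j)$, which ranges over a compact set, and it is positive unless $u_j=u$ and $v_j=v$. Therefore, for every $\delta>0$, the indices with $|u_j-u|+|v_j-v|\leq\delta$ have density 1. We call them {\em good}.

By~\eqref{eq:bounds}, $q_j/q_{j^+}\leq dC_d^3$. Together with~\eqref{eq:compact}, this shows that $j^+-j$ is at most some constant $L$. The indices $j$ for which all of $j,\ldots,j+L$ are good still have density 1. For such $j$, the ratios $P_j/q_j$ and $P_{j^+}/q_{j^+}$ agree up to a factor $1+O(\delta)$, by~\eqref{eq:rates}. Thus,
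\[
du=v_j+O(\delta)=\ln\frac{q_j}{q_{j^+}}+O(\delta)=(j^+-j)u+O(\delta).
\]
For small $\delta$, this forces $j^+=j+d$. Last,~\eqref{eq:rates} gives
$y_{j+1}/y_j=e^{u_j}(1-e^{-u_j})/(1-e^{-u_{j+1}})=g_d+O(\delta)$.
\end{proof}

\section{Star search with a shared speed budget}
\label{sec:stars}

In this section there are $d$ stars with $m\geq 2$ rays each, and one searcher starts at the origin of each star. At almost every moment, the vector of their speeds has $\ell_p$ norm at most 1. The target is a point of one of the stars, at distance $D\geq 1$ from its origin. For $m=2$, this is the search for an axis-parallel hyperplane in $(\mathbb{R}^d,\ell_p)$.

We assume that $m/(m-1)\leq p\leq\infty$, so that the conjugate exponent $s=p/(p-1)$ lies in $[1,m]$. For $g>1$, define
\[
\Psi(g)=\frac{2b^{m-1}+1-1/b}{(1-1/g)\,N},\qquad\text{where}\quad b=g^d\quad\text{and}\quad N=\Big(\sum_{l=0}^{d-1}g^{-sl}\Big)^{1/s}.
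\]
We show that the optimal ratio is $\min_{g>1}\Psi(g)$, starting with the upper bound.

\begin{theorem}
For every $g>1$, there is a strategy of competitive ratio at most $\Psi(g)$.
\label{thm:star.upper}
\end{theorem}

\begin{proof}
Let $C=\Psi(g)$. Searcher $i$ makes excursions of depths $g^j$, for all integers $j\equiv i\pmod d$, and visits its rays in cyclic order. During $(Cg^{j-1},Cg^j]$, searcher $j+l$ moves at speed $(g^{-l}/N)^{s-1}$, for $l=0,\ldots,d-1$. These speeds have $\ell_p$ norm 1. As in the proof of Theorem~\ref{thm:upper}, for $j\equiv i\pmod d$ we have $X_i(Cg^j)-X_i(Cg^{j-d})=Cg^j(1-1/g)N$, and therefore
\[
X_i(Cg^j)=g^j+\frac{2g^jb^m}{b-1}.
\]
Consider a target at distance $D$ in star $i$, and let $g^j$ be the largest depth smaller than $D$ on its ray. The target is found when $X_i$ equals $2\sum_{l\leq m-1}g^jb^l+D=X_i(Cg^j)+(D-g^j)$. It thus suffices to show that every speed is at least $1/C$, that is, $(g^{d-1}N)^{s-1}\leq C$. This is equivalent to
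\[
g^{(d-1)(s-1)}\cdot N^s(1-1/g)\leq 2b^{m-1}+1-1/b,
\]
which holds because $g^{(d-1)(s-1)}\leq b^{m-1}$ and $N^s(1-1/g)<1$.
\end{proof}

\begin{theorem}
Every strategy has competitive ratio at least $\min_{g>1}\Psi(g)$.
\label{thm:star.lower}
\end{theorem}

\begin{proof}
We follow the proof of Theorem~\ref{thm:lower}. Form the global sequence from Lemma~\ref{lemma:sorted}, keep the definition of $q_j$, and let
\[
w_{j,i}=\Bigg(\sum_{l\geq j:\ c(l)=i}\big(q_l^s-q_{l+1}^s\big)\Bigg)^{1/s},\qquad P_j=w_{j,c(j)}.
\]
Then $\|w_j\|_s=q_j$ and $P_j^s-P_{j^+}^s=q_j^s-q_{j+1}^s\geq y_j^{-s}$, so~\eqref{eq:bounds} still holds. Since $Z$ has $\ell_p$ speed at most 1, H\"older's inequality gives~\eqref{eq:sum}. In place of~\eqref{eq:parts} we have
\[
\sum_{k=1}^K(\pi_k-\pi_{k+1})(a_k+2S_{k+m-1})\ \geq\
\sum_{l=m}^Ka_l(2\pi_{l-m+1}+\pi_l-\pi_{l+1})-2\pi_{K+1}S_K.
\]
Define $u_j$ and $v_j$ as before. They satisfy~\eqref{eq:compact} and~\eqref{eq:telescoping}. Let $J_n$ be the set of indices $j\leq n$ that have at least $m-1$ predecessors with the same label, and let $x_j$ be the sum of $v_l$ over the last $m-1$ of these predecessors. We obtain
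\[
\sum_{j\in J_n}A(u_j)B(x_j,v_j)\leq Cn+O(1),
\]
where now
\[
A(u)=\frac{(1-e^{-su})^{1/s}}{1-e^{-u}},\qquad B(x,z)=\frac{2e^x+1-e^{-z}}{(1-e^{-sz})^{1/s}}.
\]
We have $|J_n|=n-O(1)$. Along a subsequence, the averages of $u_j$, $v_j$ and $x_j$ converge to $u$, $v$ and $(m-1)v$ respectively, with $0<u\leq v/d$.

It remains to verify the counterpart of Lemma~\ref{lemma:tangent}. The function $\ln A$ is nonincreasing and convex, since
\[
(\ln A)'(u)=\frac1{e^{su}-1}-\frac1{e^u-1}\leq 0,\qquad
(\ln A)''(u)=\frac1{4\sinh^2(u/2)}-\frac{s}{4\sinh^2(su/2)}\geq 0,
\]
where we used that $\sinh(su/2)\geq s\sinh(u/2)$. Next, let $b=e^v$ and $\theta=2b^{m-1}/(2b^{m-1}+1-1/b)$. The concavity of the logarithm gives
\[
\ln B(x,z)-\ln B((m-1)v,v)\geq\theta\big(x-(m-1)v\big)+\psi(z)-\psi(v),
\]
where $\psi(z)=(1-\theta)\ln(1-e^{-z})-\frac1s\ln(1-e^{-sz})$. Here,
\[
-\psi'(z)=\frac1{e^z-1}\left[\frac{e^z-1}{e^{sz}-1}-\frac{b-1}{2b^m+b-1}\right].
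\]
The bracket is nonincreasing in $z$, by the convexity of $t\mapsto t^s$, and it is positive at $z=v$, because $s\leq m$. Thus $\psi$ is convex and decreasing on the initial interval where the bracket is positive, which contains $v$, and it is nondecreasing afterwards. Hence $\psi$ lies above its tangent at $v$. Averaging as in~\eqref{eq:tangent} now yields
\[
C\geq A(u)B((m-1)v,v)\geq A(v/d)B((m-1)v,v)=\Psi(e^{v/d}).\qedhere
\]
\end{proof}

If $d=1$ or $p=\infty$, then $\Psi(g)=1+2b^m/(b-1)$, and we recover the classical ratio $1+2m^m/(m-1)^{m-1}$ of $m$-ray search~\cite{Gal}. Some restriction on $p$ is necessary. For $m=d=2$ and $p=1$, the limiting formula (with $N=1$) gives $\Psi(3/2)<15.17$, whereas~\eqref{eq:unweighted} and Theorem~\ref{thm:gal} show that every strategy has ratio at least $15.5$.

\end{document}
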